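\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lex}{Lex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\title{On the moduli space of the Steiner sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

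\begin{document}

\begin{abstract}
We determine all the triples $(n,m,k)$ for which every semi-stable matrix of linear forms $\cO_{\PP^n}(-1)^{k}\to\cO_{\PP^n}^{m+k}$ is injective with semi-stable cokernel. They are those with $m\ge k\,\tau(n,k)$, where $\tau(n,k)$ is an explicit number given by Macaulay's theorem on Hilbert functions; for $2\le k\le n$ the condition reads $2m\ge k^2$. In this range the Kronecker moduli space $N(n+1,k,m+k)$ is a connected component of the Maruyama scheme. This answers a question of J.-M. Dr\'ezet for matrices of linear forms of any size, and extends the theorem of P. Cascini, which covers $k=2$ and $m$ odd.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge2$ and $m,k\ge1$. We study the sheaves on $\PP^n=\PP^n_\CC$ which admit a resolution
\begin{equation}\label{res}
0\longrightarrow I^*\otimes\cO(-1)\stackrel{f_A}\longrightarrow W^*\otimes\cO\longrightarrow\cF_A\longrightarrow0 ,
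\end{equation}
and we call them Steiner sheaves. Here $\dim I=k$, $\dim W=m+k$, $V=\HH^0(\cO(1))$, and $f_A$ is the matrix of linear forms given by a linear map $A:W\to I\otimes V$. The sheaf $\cF_A$ has rank $m$ and degree $k$. Throughout the paper
$$\rho=\frac mk,\qquad \lambda=\frac{m+k}k=1+\rho .$$

Let $X$ be the projective space of the non-zero maps $A$. The quotient
$$\cM_{n,m,k}=X^{ss}/\!/(\SL(I)\times\SL(W))$$
is the Kronecker moduli space $N(n+1,k,m+k)$. A \emph{submodule} of $A$ is a pair of subspaces $J\subseteq I^*$, $B\subseteq W^*$ such that $f_A$ maps $J\otimes\cO(-1)$ into $B\otimes\cO$. The following is known (\cite{Dr1}, \cite{Ki}).

\begin{thm}\label{git}
A map $A$ is semi-stable (resp. stable) if and only if $\dim B\ge\lambda\dim J$ (resp. $>$) for every submodule other than $(0,0)$ and $(I^*,W^*)$. Equivalently, $A$ is semi-stable if and only if it is injective and its image $T$ satisfies
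$$\dim\bigl(T\cap(I'\otimes V)\bigr)\le\lambda\dim I'\qquad\text{for all }I'\subseteq I .$$
If $\cM_{n,m,k}$ is not empty, it is an irreducible normal projective variety, smooth at the stable points.
\end{thm}

Dr\'ezet \cite{Dr2} raised the question whether the semi-stability of $A$ is equivalent to that of $\cF_A$, so that $\cM_{n,m,k}$ is a component of the Maruyama scheme. For $n=2$ and $m\ge k$ this belongs to his theory of moduli spaces of height zero \cite{Dr1}. A case with $n=3$ and $k=2$ is due to Mir\'o-Roig and Trautmann \cite{MT}; see also \cite{Sc} for moduli spaces of sheaves of rank at most $4$ on $\PP^3$. Cascini \cite{Ca} gave a positive answer for $k=2$ and odd $m\ge n$, and a counterexample for $(n,m,k)=(2,2,3)$. Slope stability is known for the locally free $\cF_A$ of rank $n$ \cite{BS}, and it is settled for general $A$ when $m\ge n$ \cite{CHS}. These last results give no information on the degenerate matrices, which are needed to obtain a complete component.

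We answer the question for all $(n,m,k)$. Let $\beta_n(a)$ be the largest number of independent linear syzygies among $a$ linearly independent forms of the same degree in $n$ variables. It is computed by Macaulay's theorem, see (\ref{beta}) below. Put $\tau(n,1)=0$ and
$$\tau(n,k)=\max_{2\le a\le k}\frac{\beta_n(a)}{a-1}\qquad(k\ge2).$$
Let $\cM_{\PP^n}(m,k)$ be the Maruyama scheme of the Gieseker semi-stable sheaves with the Hilbert polynomial prescribed by (\ref{res}).

\begin{thm}\label{main}
Suppose that $m\ge k\,\tau(n,k)$.
\begin{enumerate}
\item A map $A$ is semi-stable (resp. stable) if and only if $f_A$ is injective and $\cF_A$ is Gieseker semi-stable (resp. stable).
\item If $\cM_{n,m,k}$ is not empty, then $A\mapsto\cF_A$ is an isomorphism of $\cM_{n,m,k}$ onto a connected component of $\cM_{\PP^n}(m,k)$. This component is irreducible, normal and smooth at the stable points. In particular it is smooth if $\gcd(m,k)=1$.
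\end{enumerate}
\end{thm}

The conclusion fails for every other triple:

\begin{thm}\label{sharp}
If $m<k\,\tau(n,k)$, there is a semi-stable $A$ such that $f_A$ is injective and $\cF_A$ is not even $\mu$-semi-stable.
\end{thm}

We always have $\tau(n,k)\le\min\{k/2,\,n-1\}$. Moreover $\tau(n,k)=k/2$ for $2\le k\le n$, and $\tau(n,k)\to n-1$ as $k\to\infty$. The first values are:
$$\begin{array}{c|ccccccccc}
k&2&3&4&5&6&7&8&9&10\\ \hline
n=2&1&1&1&1&1&1&1&1&1\\
n=3&1&3/2&3/2&3/2&8/5&8/5&8/5&13/8&5/3\\
n=4&1&3/2&2&2&2&2&2&17/8&20/9
\end{array}$$
The two theorems therefore give:

\begin{corol}
Let $k\ge2$. The conclusions of theorem \ref{main} hold on every $\PP^n$ if and only if $2m\ge k^2$. In rank $m=n$ they hold if and only if $k^2\le 2n$. For $k=2$ they hold for all $m\ge2$, even or odd, and they fail for $m=1$.
\end{corol}

We do not decide here whether $\cM_{\PP^n}(m,k)$ has further connected components.

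The proof of theorem \ref{main} rests on an analogue of Green's hyperplane restriction theorem for subspaces of $\HH^1(\cG)$, obtained by adapting Green's induction \cite{Gr}. It requires $\cG$ to be negative on a general line, which semi-stability does not guarantee. We achieve this negativity by means of an Ulrich sheaf, in the sense of \cite{ES}, on a scroll over a curve of genus one. This multiplies all the dimensions by a large number, which would ruin a non-linear bound such as Macaulay's. For this reason we make a division algebra act on the Ulrich sheaf, and we count dimensions over it. Relations between Ulrich sheaves, division algebras and curves of genus one have been studied, with other aims, in \cite{KL}.

\section{Preliminaries}

A $\mu$-semi-stable sheaf is understood to be torsion-free. We refer to \cite{HL} for the standard facts on semi-stable sheaves.

Let $\Lex_n(a)$ be the set of the first $a$ monomials of degree $e$ in $y_1>\dots>y_n$, in the lexicographic order. Replacing $e$ by $e+1$ only multiplies this set by $y_1$, so the choice of $e$ is immaterial. Let $\sigma_n(a)$ be the number of the monomials $y_ju$ with $u\in\Lex_n(a)$ and $1\le j\le n$. We will use Macaulay's theorem in the following form (\cite{HH}, \S6.3).

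\begin{thm}\label{mac}
The monomials $y_ju$ with $u\in\Lex_n(a)$ form the set $\Lex_n(\sigma_n(a))$. If $P\subseteq\CC[y_1,\dots,y_n]_e$ is any subspace of dimension $a$, then $\dim(y_1P+\dots+y_nP)\ge\sigma_n(a)$.
\end{thm}

Let $\max(u)$ be the largest index of a variable dividing $u$. Each of the monomials above is uniquely of the form $y_ju$ with $u\in\Lex_n(a)$ and $j\ge\max(u)$. Hence
\begin{equation}\label{sigma}
\sigma_n(a)=\sum_{j=1}^n\#\{u\in\Lex_n(a)\mid\max(u)\le j\},
\end{equation}
\begin{equation}\label{beta}
\beta_n(a)=na-\sigma_n(a)=\sum_{u\in\Lex_n(a)}(\max(u)-1).
\end{equation}
The first $n$ monomials are $y_1^{e-1}y_1,\dots,y_1^{e-1}y_n$. Thus $\beta_n(a)=\binom a2$ for $a\le n$, and for all $a\ge1$
\begin{equation}\label{incr}
\beta_n(a+1)-\beta_n(a)\le\min\{a,n-1\},\qquad \sigma_n(a+1)-\sigma_n(a)\le n-1 .
\end{equation}
If $a=\binom{e+n-1}{n-1}$, then $\beta_n(a)=a(n-1)e/(e+1)$. The properties of $\tau$ stated in the introduction follow. Note that the hypothesis of theorem \ref{main} can be written as
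\begin{equation}\label{star}
\beta_n(a)\le\rho\,(a-1)\qquad\text{for }1\le a\le k .
\end{equation}

\begin{lemma}\label{num}
Let $1=\gamma_1\le\dots\le\gamma_n$ be integers such that $\gamma_i\ge\sigma_i(\gamma_i-\gamma_{i-1})$ for $2\le i\le n$. Then $\gamma_1+\dots+\gamma_n\ge\sigma_n(\gamma_n)$. Moreover, if $\gamma_n\ge2$ then $\gamma_2\ge2$.
\end{lemma}

\begin{proof}
By the hypothesis and theorem \ref{mac}, $\Lex_i(\gamma_i)$ contains $y_i\Lex_i(\gamma_i-\gamma_{i-1})$. So at most $\gamma_{i-1}$ of its elements are prime to $y_i$. These form an initial segment among the monomials in $y_1,\dots,y_{i-1}$, hence they belong to $\Lex_{i-1}(\gamma_{i-1})$. By descending induction on $j$ we get
$$\#\{u\in\Lex_n(\gamma_n)\mid\max(u)\le j\}\le\gamma_j .$$
The first claim follows from (\ref{sigma}), and the second from the case $j=2$.
\end{proof}

Macaulay's theorem already controls the degeneracy locus of $f_A$:

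\begin{prop}\label{tf}
If (\ref{star}) holds and $A$ is semi-stable, then $f_A$ has rank $k$ outside a closed set of codimension at least $2$. In particular $f_A$ is injective and $\cF_A$ is torsion-free.
\end{prop}

\begin{proof}
Suppose that $f_A$ has rank less than $k$ along an irreducible hypersurface, with homogeneous coordinate ring $R$. Then over $R$ the matrix $f_A$ has a non-zero homogeneous vector in its kernel. This is a linear map $\phi:I\to R_e$ such that the image of $T=A(W)$ in $\phi(I)\otimes V$ is killed by the multiplication $\phi(I)\otimes V\to R_{e+1}$. Let $a=\dim\phi(I)\ge1$. By theorem \ref{git}, applied to $I'=\ker\phi$, this image has dimension at least $\lambda a$.

For suitable $y_1,\dots,y_n\in V$, the ring $R$ is free over $\CC[y]=\CC[y_1,\dots,y_n]$, with a finite basis $b_0,b_1,\dots$ such that $\deg b_j=j$. For $c\gg0$ the $\CC[y]$-linear map
$$R\to\CC[y],\qquad b_j\mapsto y_1^{j(e+1)}y_2^{c-je},$$
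is homogeneous, and it is injective on $R_e$, as the exponents of $y_1$ show. So theorem \ref{mac} gives $\dim V\phi(I)\ge\sigma_n(a)$, and
$$\lambda a\le(n+1)a-\sigma_n(a)=a+\beta_n(a)\le\lambda a-\rho ,$$
which is absurd. Finally, $\cF_A$ has homological dimension at most $1$ and is locally free in codimension $1$, so it is torsion-free.
\end{proof}

\section{Proof of theorem \ref{main}}

We first compare the subsheaves of $\cF_A$ with the submodules of $A$. For a submodule $(J,B)$, let $\cF_{J,B}$ be the cokernel of $J\otimes\cO(-1)\to B\otimes\cO$.

\begin{thm}\label{stab}
Suppose that (\ref{star}) holds and that $A$ is semi-stable. Then $\cF_A$ is $\mu$-semi-stable. If $\cS\subseteq\cF_A$ is a non-zero saturated subsheaf with $\mu(\cS)=\mu(\cF_A)$, then either $\cS$ has smaller reduced Hilbert polynomial than $\cF_A$, or $\cS=\cF_{J,B}$ for a submodule with $\dim B=\lambda\dim J$.
\end{thm}

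This will be deduced from a bound on global sections.

\begin{lemma}\label{key}
Consider an exact sequence on $\PP^n$
$$0\to\cO(-1)^a\to\cK\to\cS\to0,$$
where $\cS$ is $\mu$-semi-stable with $c_1(\cS)\ge0$, and $\cK$ is a reflexive subsheaf of a trivial bundle with $\Hom(\cK,\cO(-1))=0$. Let $d=-c_1(\cK)\ge0$. Then:
\begin{enumerate}
\item $h^0(\cK^*)\le\rk\cK+\beta_n(d+1)$;
\item if $d>0$, then $\chi(\cK(-1)|_\Pi)<0$ for a general plane $\Pi$.
\end{enumerate}
\end{lemma}

The proof of lemma \ref{key} needs some preparation. We begin with a form of the Grauert--M\"ulich theorem. The argument is the usual one (\cite{HL}, \S3.1); we repeat it because we need the precise constant.

\begin{lemma}\label{gm}
Let $Y$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic $0$, and let $\cO_Y(1)$ be ample and globally generated. Let $Z$ be the curve defined by a general subspace $P\subseteq\HH^0(\cO_Y(1))$ of dimension $n-1$, and suppose that
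$$\cR_Z=\ker\bigl((\HH^0(\cO_Y(1))/P)\otimes\cO_Z\to\cO_Z(1)\bigr)$$
satisfies $\mu_{\min}(\cR_Z)\ge-\kappa$. Let $\cF$ be a torsion-free sheaf on $Y$. If two consecutive Harder--Narasimhan slopes of $\cF|_Z$ differ by more than $\kappa$, then the corresponding term of the filtration is the restriction of a saturated subsheaf of $\cF$.
\end{lemma}

\begin{proof}
The variety $\mathcal Z$ of the pairs $(y,P)$ such that $P$ vanishes at $y$ is a Grassmann bundle over $Y$, and $T_{\mathcal Z/Y}$ restricts to $\cR_Z^{\oplus(n-1)}$ on $Z$. Over a dense open set of subspaces $P$, the terms in question form a subbundle $\cF'$ of the pull-back of $\cF$ (\cite{HL}, theorem 2.3.2). The differential of its classifying map along the fibres of $\mathcal Z\to Y$ is a homomorphism $\cF'\otimes T_{\mathcal Z/Y}\to\cF/\cF'$. It vanishes on the general $Z$, because
$$\mu_{\min}(\cF'|_Z\otimes\cR_Z)\ge\mu_{\min}(\cF'|_Z)-\kappa>\mu_{\max}((\cF/\cF')|_Z).$$
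So the classifying map is constant on the general fibre of $\mathcal Z\to Y$, and $\cF'$ is generically the pull-back of a saturated subsheaf of $\cF$. This subsheaf is a subbundle outside a set of codimension at least $2$, which the general $Z$ avoids. Hence it restricts to $\cF'|_Z$.
\end{proof}

Let now $K\supseteq\CC$ be a field and $\DD$ a finite-dimensional division algebra over $K$. A \emph{$\DD$-sheaf} is a coherent sheaf $\cG$ on a $K$-scheme with a homomorphism of $K$-algebras $\DD\to\End(\cG)$. Its cohomology groups are left vector spaces over $\DD$. \emph{For $\DD$-sheaves, $h^i$ and $\chi$ are always computed over $\DD$.} General linear subspaces of $\PP^n_K$ are taken to be defined over $K$, which is possible since $K$ is infinite.

Let $U\subseteq\PP^n_K$ be an open set whose complement has codimension at least $2$; it contains the general line $L$. Let $\cG$ be a locally free $\DD$-sheaf on $U$ such that
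\begin{equation}\label{neg}
\HH^0(\cG|_L)=0 .
\end{equation}
Then $\HH^0(U\cap\Lambda,\cG)=0$ for a general linear space $\Lambda$ of dimension $i\ge1$. Given a finite-dimensional $\DD$-subspace $M\subseteq\HH^1(U,\cG)$, let $M_\Lambda$ be its image in $\HH^1(U\cap\Lambda,\cG)$ and put
$$w_i=\dim_\DD M_\Lambda\qquad(1\le i\le n).$$
This number does not depend on the general $\Lambda$. Indeed, let $\cE$ be the extension of $M\otimes_K\cO_U$ by $\cG$ defined by $M$, and let $\mathcal H$ be a coherent extension of $\cE^*$ to $\PP^n_K$. The kernel of $M\to M_\Lambda$ is $\HH^0(U\cap\Lambda,\cE)=\Hom(\mathcal H|_\Lambda,\cO_\Lambda)$. A presentation of $\mathcal H$ by sums of line bundles exhibits it as the kernel, at the point $\Lambda$, of a map of vector bundles on the Grassmannian. Clearly $w_1\le\dots\le w_n=\dim_\DD M$.

\begin{prop}\label{green}
The numbers $\gamma_i=w_i-w_1+1$ satisfy $\gamma_i\ge\sigma_i(\gamma_i-\gamma_{i-1})$ for $2\le i\le n$.
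\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $\gamma_n$. The inequalities with $i<n$ follow by restriction to a general hyperplane $H=\{h=0\}$, so we only consider $i=n$.

Since $\HH^0(U\cap H,\cG)=0$, we have an exact sequence
$$0\to\HH^1(U,\cG(-1))\stackrel h\longrightarrow\HH^1(U,\cG)\to\HH^1(U\cap H,\cG).$$
Let $M'=h^{-1}(M)$, and let $w'_i$, $\gamma'_i$ be the numbers attached to $(\cG(-1),M')$. Then $w'_n=w_n-w_{n-1}=\gamma_n-\gamma_{n-1}$, and we have to prove that $\gamma_n\ge\sigma_n(w'_n)$. We may assume $M'\ne0$.

We claim that $w'_1\ge1$. Otherwise a non-zero element of $M'$ gives a non-split extension $0\to\cG(-1)\to\cE\to\cO_U\to0$ which splits on the general line $L$. By (\ref{neg}) the summands of $\cG(-1)|_L$ have degree at most $-2$. Apply lemma \ref{gm} to the reflexive extension of $\cE$ to $\PP^n_{\bar K}$; here $\cR_L=\cO_L(-1)$ and $\kappa=1$. We obtain a saturated subsheaf of rank $1$ which restricts to the summand $\cO_L$. It is reflexive of degree $0$, hence trivial, and it splits the extension. This contradiction proves the claim.

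Thus $\gamma'_n\le w'_n<\gamma_n$, and by induction and lemma \ref{num}
\begin{equation}\label{ind}
\gamma'_1+\dots+\gamma'_n\ge\sigma_n(\gamma'_n).
\end{equation}

Let $\Lambda$ be a general linear space of dimension $j\ge2$. Since $H$ is general, $\Lambda\cap H$ is general for $(\cG,M)$. As above, multiplication by $h$ is injective on $\HH^1(U\cap\Lambda,\cG(-1))$, and it maps $M'_\Lambda$ into the kernel of $M_\Lambda\to M_{\Lambda\cap H}$. Hence $w'_j\le w_j-w_{j-1}$. Summing over $j$ and using (\ref{ind}) and (\ref{incr}), we find
\begin{align*}
\gamma_n\ge1+\sum_{j=2}^nw'_j&=\sum_{j=1}^n\gamma'_j+(n-1)(w'_1-1)\\
&\ge\sigma_n(w'_n-w'_1+1)+(n-1)(w'_1-1)\ge\sigma_n(w'_n).\qedhere
\end{align*}
\end{proof}

We would like to apply proposition \ref{green} to $\cG=\cS^*(-1)$, but (\ref{neg}) need not hold for this sheaf. The next two results remove this difficulty.

\begin{lemma}\label{curve}
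For every $N\ge2$ there are a field $K\supseteq\CC$, a division algebra $\DD$ of dimension $N^2$ over $K$, a smooth projective curve $C$ of genus one over $K$, a line bundle $\cL$ of degree $N$ on $C$ and a $\DD$-sheaf $\cU_C$ on $C$ such that:
\begin{enumerate}
\item over $\bar K$, the sheaf $\cU_C$ is the sum of $N$ copies of a line bundle of degree $N$;
\item $\cU_C\otimes\cL^{-1}$ has no cohomology;
\item $\HH^0(\cU_C)\simeq\DD$ as a left $\DD$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a complex elliptic curve, $\cL_0$ a line bundle of degree $N$ on $E$, and $e_1,e_2$ a basis of the group $\Gamma$ of the $N$-torsion points. The translations by $e_1,e_2$ lift to automorphisms $t_1,t_2$ of $\cL_0$ of order $N$, whose commutator is a primitive $N$-th root of unity (\cite{Mu}, \S23). They act on the $N$-dimensional space $R=\HH^0(\cL_0)^*$, where we write $t_2t_1=\zeta t_1t_2$. The commutator acts trivially on $\cL_0\otimes R$. So this bundle is $\Gamma$-linearized, compatibly with the action of $\Gamma$ on $\End(R)$ by conjugation.

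Let $\Gamma$ act on $E\times\CC^*$ as follows: $e_2$ translates the first factor, and $e_1$ rotates the second one, multiplying the coordinate function $z$ by $\zeta$. Put $K'=\CC(E)(z)$ and $K=(K')^\Gamma$, so that $K'/K$ is Galois with group $\Gamma$. Lift the action to $E\times(E\times\CC^*)$, with points $(u,v,z)$, by letting $e_1$ translate $u$ and $e_2$ fix $u$. The pull-back of $\cL_0$ by $u$ is $\Gamma$-linearized, with $e_1$ acting through $t_1$. The map $u+v$ to $E$ is $\Gamma$-equivariant, so the pull-back of $\cL_0\otimes R$ by $u+v$ is $\Gamma$-linearized too. By Galois descent, $E_{K'}$ and these two bundles give $C$, $\cL$ and $\cU_C$ over $K$. The algebra
$$\DD=(\End(R)\otimes_\CC K')^\Gamma$$
has dimension $N^2$ over $K$ and acts on $\cU_C$.

We check that $\DD$ is a division algebra. Let $K_0\subseteq\CC(E)$ be the field fixed by $e_2$, so that $K=K_0(z^N)$. Choose $y\ne0$ in $\CC(E)$ with $e_2(y)=\zeta^{-1}y$. Then $\xi=yt_1$ and $\eta=zt_2$ belong to $\DD$. The elements $t_1^it_2^j$, $0\le i,j<N$, are eigenvectors of $\Gamma$ with distinct characters, so the $\xi^i\eta^j$ form a $K$-basis of $\DD$. Since $\xi^N=y^N$, the ring $K_0[\xi]$ is isomorphic to the field $K_0[y]=\CC(E)$. The element $\eta$ normalizes this field, and its powers are linearly independent over it. Hence $K_0[\xi][\eta]$ is a skew polynomial ring and has no zero divisors. The same holds for $\DD$, which is obtained from it by inverting the non-zero elements of the central subring $K_0[z^N]$. Being finite-dimensional, $\DD$ is a division algebra.

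Over $K'$, the sheaf $\cU_C$ is the sum of $N$ copies of the translate of $\cL_0$ by the generic point of $E$. This point is not torsion, so the translate is not isomorphic to $\cL_0$. This gives (1) and (2). Finally $\dim_K\HH^0(\cU_C)=N^2$, whence (3).
\end{proof}

\begin{prop}\label{transform}
Let $\mathcal T$ be a $\mu$-semi-stable sheaf on $\PP^n_\CC$ with $c_1(\mathcal T)\le0$. There are $K$ and $\DD$ as above, and an exact functor $\cF\mapsto\cF^\sharp$ from coherent sheaves on $\PP^n_\CC$ to $\DD$-sheaves on $\PP^n_K$, commuting with twists, such that:
\begin{enumerate}
\item $h^i(\cF^\sharp)=h^i(\cF)$ for all $i$ and all $\cF$;
\item if $\cF$ is locally free outside a set of codimension at least $c$, so is $\cF^\sharp$; if $\cF$ is reflexive, so is $\cF^\sharp$;
\item $\cO^\sharp\simeq\DD\otimes_K\cO$;
\item $\HH^0(\mathcal T^\sharp(-1)|_L)=0$ for a general line $L$.
\end{enumerate}
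\end{prop}

\begin{proof}
Let $r=\rk\mathcal T$ and apply lemma \ref{curve} with $N>(n+1)r^2$. Choose linearly independent sections $g_0,\dots,g_n$ of $\cL$ without common zeros, and let
$$Y=\Bigl\{\sum g_ix_i=0\Bigr\}\subset C\times\PP^n_K .$$
Then $Y$ is a $\PP^{n-1}$-bundle over $C$, and the projection $p:Y\to\PP^n_K$ is finite and flat of degree $N$. Let $\cO_Y(1)=p^*\cO(1)$, and let $\cU$ be the pull-back of $\cU_C$ to $Y$. From
$$0\to(\cU_C\otimes\cL^{-1})\boxtimes\cO(-1)\to\cU_C\boxtimes\cO\to\cU\to0$$
we get $p_*\cU\simeq\DD\otimes_K\cO$.

Let $P\subseteq\HH^0(\cO_Y(1))$ be a general subspace of dimension $n-1$, defined over $K$. Its zero locus $Z$ is a smooth geometrically connected curve of degree $N$. It meets the general fibre of $Y\to C$ in one point, so $Z\simeq C$. A basis of $P$, together with two sections having no common zero on $Z$, defines a finite flat morphism $q:Y\to\PP^n_K$ with $q^*\cO(1)=\cO_Y(1)$. By construction $Z=q^{-1}(L_0)$ for a line $L_0$. We define
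$$\cF^\sharp=q_*(p^*\cF_K\otimes\cU).$$
This functor is exact and commutes with twists. By the projection formula for $p$ we have $\HH^i(\cF^\sharp)\simeq\DD\otimes_\CC\HH^i(\cF)$, which is (1). If $\cF$ is locally free outside $\Sigma$, then $\cF^\sharp$ is locally free outside $q(p^{-1}(\Sigma))$. Since the reflexive sheaves are the kernels of the maps of vector bundles, (2) follows. By (1), the bundle $\cO^\sharp$ is $0$-regular, hence globally generated. Its rank is $N^2=\dim_K\HH^0(\cO^\sharp)$, so (3) holds.

To prove (4) we work over $\bar K$, and we first show that
\begin{equation}\label{kappa}
\mu_{\min}(\cR_Z)\ge-(n+1).
\end{equation}
The sequence $0\to\cL^{-1}\boxtimes\cO\to\cO_C\boxtimes\cO(1)\to\cO_Y(1)\to0$ gives $h^0(\cO_Y(1))\ge N$. So $\cR_Z$ has degree $-N$ and rank at least $N-n$. For $1\le i\le n-1$ the bundle $\cO_Y(-i)$ has no cohomology. Hence the Koszul complex of $Z$ shows that $P$ is the whole space of the sections of $\cO_Y(1)$ vanishing on $Z$, that is, $\HH^0(\cR_Z)=0$. If $\cR'\subseteq\cR_Z$ is a subbundle, then $\cR'^*$ is globally generated and $h^1(\cR'^*)=h^0(\cR')=0$. As $Z$ has genus one, $-\deg\cR'=h^0(\cR'^*)\ge\rk\cR'$. Therefore a quotient bundle of $\cR_Z$ of rank $j\ge1$ has degree at least $-N+(N-n-j)\ge-(n+1)j$. This proves (\ref{kappa}).

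The sheaf $p^*\mathcal T$ is $\mu$-semi-stable (\cite{HL}, lemma 3.2.2), and it is locally free along $Z$. By lemma \ref{gm}, consecutive Harder--Narasimhan slopes of $p^*\mathcal T|_Z$ differ by at most $n+1$. The least one is not positive, so all of them are at most $(n+1)(r-1)$. On a curve of genus one, a semi-stable bundle of rank $j$ and slope $\nu$ has at most $j\max\{\nu,1\}$ independent sections. Since $\cU(-1)|_Z$ is a sum of $N$ line bundles of degree $0$, we obtain
$$\dim_K\HH^0(\mathcal T^\sharp(-1)|_{L_0})=\dim_K\HH^0\bigl(Z,p^*\mathcal T\otimes\cU(-1)\bigr)\le N(n+1)r^2<N^2 .$$
But this group is a vector space over $\DD$, so it is zero. As $\mathcal T^\sharp$ is locally free along $L_0$, (4) follows by semicontinuity.
\end{proof}

\begin{proof}[Proof of lemma \ref{key}]
Apply proposition \ref{transform} to $\mathcal T=\cS^*$, and put
$$\cG=(\cS^*)^\sharp(-1),\qquad\cE=(\cK^*)^\sharp(-1).$$
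The $\DD$-sheaf $\cE$ is reflexive, has the Hilbert polynomial of $\cK^*(-1)$, and has no sections. Moreover $\cE(1)$ is generically generated by its sections, because $\cK^*$ is. On an open set $U$ whose complement has codimension at least $2$ we have an exact sequence of locally free $\DD$-sheaves
\begin{equation}\label{ext}
0\to\cG\to\cE\to\DD^a\otimes_K\cO_U\to0,
\end{equation}
and $\cG$ satisfies (\ref{neg}). Since $\HH^0(U,\cE)=0$, the coboundary identifies $\DD^a$ with a subspace $M\subseteq\HH^1(U,\cG)$.

Let $\Lambda_0\subset\dots\subset\Lambda_n$ be a general flag and let $h_i=h^0(U\cap\Lambda_i,\cE)$. Then $h_0=\rk\cK$ and $h_n=0$. By (\ref{ext}) we have $h_i=a-w_i$ for $i\ge1$. The bundle $\cE(1)|_{\Lambda_1}$ has no negative summand, so $h_1=\chi(\cE|_{\Lambda_1})=d$. Thus
$$\gamma_i=d+1-h_i\quad(1\le i\le n),\qquad\gamma_n=d+1 .$$
Using the sequences $0\to\cE|_{\Lambda_i}\to\cE(1)|_{\Lambda_i}\to\cE(1)|_{\Lambda_{i-1}}\to0$ on $U$, and then proposition \ref{green} and lemma \ref{num}, we get
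\begin{align*}
h^0(\cK^*)=h^0(\cE(1))\le\sum_{i=0}^nh_i&=\rk\cK+n(d+1)-\sum_{i=1}^n\gamma_i\\
&\le\rk\cK+n(d+1)-\sigma_n(d+1).
\end{align*}
This is (1).

For (2), note that $\cE$, being reflexive, is locally free along the plane $\Lambda_2$. In particular $h^0(\cE|_{\Lambda_2})=h_2$. By (\ref{ext}), $\cE(-1)$ has no sections on the general line, hence none on $\Lambda_2$. The group $\HH^2(\cE(-1)|_{\Lambda_2})$ is dual to $\Hom(\cE(1)|_{\Lambda_2},\cO(-1))$, which vanishes by generic generation. If $d>0$, lemma \ref{num} gives
$$-\chi(\cE(-1)|_{\Lambda_2})=h^1(\cE(-1)|_{\Lambda_2})\ge h_1-h_2=\gamma_2-1>0 .$$
Comparing Hilbert polynomials, $\chi(\cK^*(-2)|_\Pi)<0$. Since $\cK|_\Pi$ is locally free, this number equals $\chi(\cK(-1)|_\Pi)$ by Serre duality.
\end{proof}

\begin{proof}[Proof of theorem \ref{stab}]
By proposition \ref{tf}, $\cF_A$ is torsion-free of slope $1/\rho$. Let $\cS\subseteq\cF_A$ be a non-zero saturated $\mu$-semi-stable subsheaf with $\mu(\cS)\ge1/\rho$. Its inverse image $\cK_0\subseteq W^*\otimes\cO$ is reflexive, and we have
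$$0\to I^*\otimes\cO(-1)\to\cK_0\to\cS\to0 .$$
As $\Hom(\cS,\cO(-1))=0$, restriction identifies $\Hom(\cK_0,\cO(-1))$ with a subspace $I'\subseteq I$. The evaluation map $\cK_0\to I'^*\otimes\cO(-1)$ is split surjective, since its restriction to $I^*\otimes\cO(-1)$ is. Its kernel $\cK$ is therefore reflexive and satisfies $\Hom(\cK,\cO(-1))=0$. If $J\subseteq I^*$ is the annihilator of $I'$, we have
$$0\to J\otimes\cO(-1)\to\cK\to\cS\to0 .$$

Let $B\subseteq W^*$ be the smallest subspace such that $\cK\subseteq B\otimes\cO$. Then $(J,B)$ is a submodule, and $B^*$ injects into $\HH^0(\cK^*)$. Put $a=\dim J$ and $d=a-c_1(\cS)$. Since $c_1(\cS)\ge1$, we have $0\le d\le k-1$. By theorem \ref{git}, lemma \ref{key} and (\ref{star}),
$$\lambda a\le\dim B\le a+\rk\cS+\beta_n(d+1)\le a+\rk\cS+\rho d=\lambda a+\rk\cS-\rho\,c_1(\cS).$$
Hence $\mu(\cS)=1/\rho$, and all these inequalities are equalities. Taking for $\cS$ the maximal destabilizing subsheaf, we see that $\cF_A$ is $\mu$-semi-stable. Consequently the argument applies to every non-zero saturated subsheaf $\cS$ of slope $1/\rho$.

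If $d=0$, then $\dim B=\rk\cK$. So $\cK$ is a reflexive subsheaf of $B\otimes\cO$ of the same rank and degree. Thus $\cK=B\otimes\cO$ and $\cS=\cF_{J,B}$.

If $d>0$, lemma \ref{key} gives
$$\chi(\cS(-1)|_\Pi)=\chi(\cK(-1)|_\Pi)<0=\chi(\cF_A(-1)|_\Pi).$$
The slopes being equal, this means that the reduced Hilbert polynomial of $\cS$ minus that of $\cF_A$ has degree $n-2$ and negative leading coefficient.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
(1) If $A$ is semi-stable (resp. stable), then $f_A$ is injective and $\cF_A$ is Gieseker semi-stable (resp. stable), by proposition \ref{tf} and theorem \ref{stab}.

Conversely, suppose that $f_A$ is injective and that $(J,B)$ is a submodule with $\dim B<\lambda\dim J$. The kernel of $\cF_{J,B}\to\cF_A$ embeds in $(I^*/J)\otimes\cO(-1)$, so its degree is not positive. The image then has degree at least $\dim J>0$ and rank less than $\rho\dim J$, and $\cF_A$ is not $\mu$-semi-stable.

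If $A$ is semi-stable but not stable, it has a proper non-zero submodule with $\dim B=\lambda\dim J$. This submodule and the quotient are semi-stable, with the same $\rho$ and smaller $k$, so (\ref{star}) holds for them. Thus $\cF_A$ is an extension of two semi-stable Steiner sheaves with the same reduced Hilbert polynomial, and it is not stable. By induction on $k$ this also shows that the Jordan--H\"older factors of $\cF_A$ are Steiner sheaves.

(2) By (1), the cokernel of the universal map is a flat family of semi-stable sheaves over $X^{ss}$. It induces a morphism $\phi:\cM_{n,m,k}\to\cM_{\PP^n}(m,k)$.

Let $\cF$ be a flat family of sheaves on $\PP^n$ over a scheme $S$ of finite type, with projection $\pi$, and suppose that $\cF_s$ is a Steiner sheaf. Then $\cF_s$ is globally generated and has no higher cohomology. Hence, near $s$, the sheaf $\mathcal W=\pi_*\cF$ is locally free and commutes with base change, and $\pi^*\mathcal W\to\cF$ is surjective. Its kernel is flat, with fibre $\cO(-1)^k$ at $s$. By the same argument, the kernel is $\pi^*\mathcal I\otimes\cO(-1)$ near $s$, for a vector bundle $\mathcal I$. So the Steiner locus is open in $S$, and over it $\cF$ has a resolution of type (\ref{res}) which is functorial in the family. If the fibres are semi-stable, then by (1) this resolution gives a morphism from the Steiner locus to $\cM_{n,m,k}$.

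Write $\cM_{\PP^n}(m,k)$ as a good quotient of an open subscheme $Q$ of a Quot scheme (\cite{HL}, \S4.3), and let $Q^\circ\subseteq Q$ be the Steiner locus. An extension of Steiner sheaves is a Steiner sheaf, because their $\HH^1$ vanishes and so the resolutions can be combined. By the last remark in the proof of (1), it follows that $Q^\circ$ is a union of S-equivalence classes, that is, of fibres of the quotient map. Its image $\cM^\circ$ is therefore open, and $Q^\circ\to\cM^\circ$ is a good quotient. The morphism $Q^\circ\to\cM_{n,m,k}$ descends to $\cM^\circ$, and by functoriality it is inverse to $\phi:\cM_{n,m,k}\to\cM^\circ$.

Since $\cM_{n,m,k}$ is projective and irreducible, $\cM^\circ$ is a connected component. The remaining assertions follow from theorem \ref{git}; if $\gcd(m,k)=1$, every semi-stable map is stable.
\end{proof}

\section{Proof of theorem \ref{sharp}}

We will start from a small map whose cokernel has a quotient of low slope, and enlarge it by means of the following lemma. For subspaces $T\subseteq I\otimes V$ and $I'\subseteq I$ put
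$$\theta_T(I')=\dim\bigl(T\cap(I'\otimes V)\bigr)-\lambda\dim I' .$$

\begin{lemma}\label{enlarge}
Suppose that $\lambda\le n$. Let $0\ne I_0\subseteq I$ and $T_0\subseteq I_0\otimes V$ be such that
\begin{equation}\label{theta}
\theta_{T_0}(I')\le\theta_{T_0}(I_0)\le0\qquad\text{for all }0\ne I'\subseteq I_0 .
\end{equation}
Then the general subspace $T\subseteq I\otimes V$ of dimension $m+k$ containing $T_0$ is semi-stable.
\end{lemma}

\begin{proof}
Let $k_0=\dim I_0$, $t_0=\dim T_0$ and $t=m+k$; we have $t_0\le\lambda k_0\le t$. Suppose that $T\supseteq T_0$ and $\theta_T(I')>0$. If $I'\cap I_0\ne0$, then by (\ref{theta})
$$\theta_T(I'+I_0)\ge\theta_T(I')+\theta_{T_0}(I_0)-\theta_{T_0}(I'\cap I_0)>0 .$$
So we may assume that either $I'\supseteq I_0$ or $I'\cap I_0=0$. Let $k'=\dim I'<k$ and $t'=\dim(T\cap(I'\otimes V))>\lambda k'$. Put $(k_1,t_1)=(k'-k_0,t'-t_0)$ in the first case and $(k_1,t_1)=(k',t')$ in the second. In both cases $t_1>\lambda k_1\ge k_1$.

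Fix the case and the numbers $k'$, $t'$. Then $I'$ varies in a family of dimension $k_1(k-k')$. For given $I'$, the space $T/T_0$ meets the image of $I'\otimes V$ in $(I\otimes V)/T_0$ in dimension $t_1$. This Schubert condition defines a locus which is empty or has codimension
$$t_1\bigl((n+1)(k-k')-(t-t')\bigr)>t_1(n+1-\lambda)(k-k')>k_1(k-k').$$
Hence the unstable $T$ are not dense.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}]
We have $\rho<\tau(n,k)\le n-1$, so $\lambda<n$. In each of the two cases below we construct $T_0\subseteq I_0\otimes V$ satisfying (\ref{theta}), with $\dim I_0\le k$. We then embed $I_0$ in $I$, and take for $A$ the inclusion of a general $T\supseteq T_0$ of dimension $m+k$. It is semi-stable by lemma \ref{enlarge}. The cokernel of $f_A$ surjects onto the cokernel $\cF_0$ of $f_0:I_0^*\otimes\cO(-1)\to T_0^*\otimes\cO$. So it suffices to check that $f_A$ is injective and that $\cF_0$ has a non-zero torsion-free quotient of slope less than $1/\rho$.

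The map $f_A$ is injective if evaluation at a general point maps $T$ onto $I$. For general $T$ this happens as soon as
\begin{equation}\label{inj}
m+k-\dim T_0\ge k-\rk f_0 .
\end{equation}

\medskip
I. $\rho<1/2$. Then $k\ge3$. Let $I_0=\langle x_0,x_1,x_2\rangle\subseteq V$ and $T_0=\wedge^2I_0\subseteq I_0\otimes V$. We have $T_0\cap(I'\otimes V)=\wedge^2I'$. So $\theta_{T_0}(I')$ equals $-1-\rho$, $-1-2\rho$, $-3\rho$ for $\dim I'=1,2,3$, and (\ref{theta}) holds. The matrix $f_0$ is the skew-symmetric Koszul matrix, of rank $2$, so (\ref{inj}) reduces to $m\ge1$. Finally $\cF_0$ is the ideal sheaf $(x_0,x_1,x_2)$ twisted by $\cO(1)$, of slope $1<1/\rho$.

\medskip
II. $\rho\ge1/2$. Let $a$ be the least integer with $2\le a\le k$ and $\beta_n(a)>\rho(a-1)$. We claim that
\begin{equation}\label{window}
\beta_n(a)\le\rho a .
\end{equation}
For $a=2$ this is the assumption $\rho\ge1/2$. For $a\ge3$ let $j=\min\{a-1,n\}\ge2$. By the minimality of $a$ we have $\binom j2\le\rho(j-1)$, that is, $j\le2\rho$. Then (\ref{incr}) gives $\beta_n(a)\le\beta_n(a-1)+j\le\rho(a-2)+2\rho$, as claimed.

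Let $I_0$ be the span of $\Lex_n(a)$ in $R=\CC[x_0,\dots,x_n]/(x_0)$, and let $T_0$ be the kernel of the multiplication $I_0\otimes V\to R$. Then $\dim T_0=a+\beta_n(a)$. If $I'\subsetneq I_0$ has dimension $a'\ge1$, theorem \ref{mac}, the minimality of $a$ and (\ref{window}) give
$$\theta_{T_0}(I')\le\beta_n(a')-\rho a'\le-\rho<\beta_n(a)-\rho a=\theta_{T_0}(I_0)\le0 ,$$
which is (\ref{theta}). Since $I_0\otimes x_0\subseteq T_0$, the map $f_0$ is injective. Condition (\ref{inj}) follows from $m+k-\dim T_0\ge\lambda(k-a)$.

The sheaf $\cF_0$ has rank $\beta_n(a)>0$ and degree $a$. At a general point $x$ of the hyperplane $x_0=0$, evaluation maps $T_0$ into the proper subspace of $I_0$ of the forms vanishing at $x$. So $f_0$ drops rank along this hyperplane, and the torsion of $\cF_0$ has degree at least $1$. The quotient of $\cF_0$ by its torsion therefore has slope at most
$$\frac{a-1}{\beta_n(a)}<\frac1\rho .$$
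This completes the proof.
\end{proof}

\end{document}
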